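# Higher Lefschetz coincidence classes and a converse in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saveliev proved that two maps from an arbitrary space to an $n$-manifold have a coincidence if their Lefschetz homomorphism is nonzero. We construct higher Lefschetz classes in degrees $k(n-2)+2$, $k\ge1$. They give a coincidence theorem that contains Saveliev's and is strictly stronger than the one given by Koschorke's nonstabilized bordism invariant. For $n\ge3$ its converse holds for complexes of every finite dimension, and we determine the exact range of each order. We also answer negatively Koschorke's question whether his invariant is complete for roots of maps from spheres.

## 1. Introduction

Let $M$ be a connected topological $n$-manifold with $n\ge3$. It may be noncompact, be nonorientable, or have boundary. Let $X$ be any space, let $A\subset X$, and let $f,g:X\to M$ have no coincidence on $A$. The pair $(f,g)$ is *loose* if it is homotopic rel $A$ to a coincidence-free pair. When $A$ is not mentioned, it is empty.

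### Previous results

For $M$ compact and oriented and $f(A)\subset\partial M$, Saveliev [Sa, Theorem 6.1] identified a trace $\Lambda_{fg}:H_*(X,A)\to H_{*-n}(M)$ with the homological coincidence index. Thus $\Lambda_{fg}\ne0$ forces a coincidence. He noted that the converse fails. See [GJW] for the primary obstruction, [P] for a trace formula in stable homotopy, and [SS] for several maps.

Stronger results are known when $X$ is a closed smooth $m$-manifold and $M$ is smooth without boundary.

* The normal bordism invariant $\tilde\omega(f,g)$ is a complete obstruction to looseness for $m\le 2n-3$. See Koschorke [K1, Theorem 1.10], Hatcher–Quinn [HQ] and Klein–Williams [KW].
* Koschorke's nonstabilized invariant $\omega^\#(f,g)$ [K2], also studied by Crabb [Cr], determines $\tilde\omega$ and the homological invariants. It is the strongest general coincidence invariant I know of.
* The invariant $\omega^\#$ is incomplete for certain self-coincidences of maps $S^m\to\mathbb RP^n$. In some of these cases Gonçalves, Koschorke and Randall found the missing invariant [K3, Theorems 7 and 8].
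* Koschorke asked whether $\omega^\#$ is always complete for pairs $(f,c)$ with $f:S^m\to M$ and $c$ constant [K3, paragraph preceding Question B]. Equivalently, is the group $X_m(M)$ of [K2] always zero? I know of no earlier answer.

Classical obstruction theory applies in all dimensions. However, it needs one stage per dimension, with coefficients in the generally unknown groups $\pi_j(M,M\setminus c)$.

### New results

Put $Y=M\times M$, let $U\subset Y$ be the complement of the diagonal, and let $h=(f,g)$. Let $\Delta$ be the $(k-1)$-simplex, with vertices $v_1,\dots,v_k$. Write $\partial_i\Delta$ for the facet opposite $v_i$.

**Definition.** A *$k$-separation* $\sigma$ of $h$ consists of:

1. a map $\Phi:X\times\Delta\to Y$ such that $\Phi(a,t)=h(a)$ for $a\in A$, and $\Phi(\cdot,v_1)\simeq h$ rel $A$;
2. a partition of $\Phi^{-1}(Y\setminus U)$ into closed, possibly empty, sets $C_1,\dots,C_k$ such that $C_i$ misses $X\times\partial_i\Delta$.

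If one exists, the pair is *$k$-separable*. Every pair is $1$-separable. Set
$$d_k=k(n-2)+2 .$$
In §2 we attach to $\sigma$, by an explicit cochain formula, a class
$$\Lambda_k(\sigma)\in H^{d_k}\big(X,A;\mathcal G^{\otimes k}\big)^{(k-1)!},$$
where $\mathcal G$ is a local system with fibre $\mathbb Z[\pi_1M]$. We say that **the $k$-th Lefschetz invariant vanishes** if there exists a $k$-separation $\sigma$ with $\Lambda_k(\sigma)=0$.

**Theorem A.**

**(a) Coincidence theorem.** If for some $k$ the $k$-th Lefschetz invariant does not vanish, then every pair homotopic to $(f,g)$ rel $A$ has a coincidence.

**(b) Converse.** If $(X,A)$ is a CW pair with $\dim(X\setminus A)\le d_k$ and the $k$-th invariant vanishes, then $(f,g)$ is loose.

**(c) Comparison.** If the pair is $(k+1)$-separable, its $k$-th invariant vanishes. In Saveliev's setting, $\Lambda_{fg}\ne0$ implies that the first invariant does not vanish. In Koschorke's setting, $\omega^\#(f,g)\neq0$ implies that the pair is not $2$-separable.

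**(d) Sharpness.** Let $M$ be the $n$-torus, with any $n\ge3$, and let $k\ge1$. Some finite complex of dimension $d_k$ carries a $k$-separable pair whose $k$-th invariant does not vanish. Some finite complex of dimension $d_k+1$ carries a non-loose pair whose $k$-th invariant vanishes.

Since $d_k\to\infty$, a pair on a finite-dimensional CW pair is loose **if and only if** all its Lefschetz invariants vanish. The next two theorems give coincidences, on closed manifolds, that Theorem A detects and $\omega^\#$ misses.

**Theorem B.** For every odd prime $p$ there are a closed smooth $(p-1)$-connected manifold $M$ of dimension $2p+1$ and a map $f:S^{2p^2-1}\to M$ such that $\omega^\#(f,c)=0$, but every map homotopic to $f$ is surjective. Thus $X_{2p^2-1}(M)\neq0$, and the answer to Koschorke's question is no.

The first example is a map $S^{17}\to M^7$. Here $17=d_3$, so the third invariant detects it.

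**Theorem C.** Let $M$ be a closed simply connected smooth manifold whose rational cohomology algebra is not generated by one element.

**(a)** For every $k$, some closed smooth manifold carries a $k$-separable pair of maps to $M$ that is not loose.

**(b)** If $n$ is odd, no algorithm decides looseness for pairs of simplicial maps from finite complexes of dimension $2n-2$ to $M$. This remains true for $2$-separable pairs.

For $k\ge2$ the class $\Lambda_k(\sigma)$ depends on $\sigma$, much as a Massey product depends on a defining system. We do not express it as a trace of induced maps. By Theorem C(b), no algorithmically checkable criterion can be complete, already in dimension $d_2=2n-2$.

**Sources of the methods.** The homotopy limit in §3 comes from Hopkins [Ho] and Goodwillie's calculus. The recursion in §2 adapts the classical construction of higher Hopf and linking invariants; compare [BS, SW]. The encoding of Diophantine equations by Whitehead products is from [CKMVW].

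## 2. The higher Lefschetz classes

Pushing in along a collar shows that $(Y,U)$ is homotopy equivalent to the corresponding pair for the interior of $M$. For the interior, the second projection is a bundle of pairs with fibre $(M,M\setminus c)$. This has two consequences.

First, for $X$ a CW complex, $(f,c)$ is loose exactly when $f$ is homotopic to a map missing the interior point $c$.

Second, $(Y,U)$ is $(n-1)$-connected and $\pi_n(Y,U)\cong\mathbb Z[\pi_1M]$. Since $\pi_1U\cong\pi_1Y$, these groups form a local system $\mathcal G$ on $Y$. Let
$$\theta\in H^n(Y,U;\mathcal G)$$
be the fundamental class given by the relative Hurewicz theorem. Every degree $n$ class of $(Y,U)$ is the image of $\theta$ under a homomorphism of coefficients.

The definition of a separation makes sense for a map $h:(X,A)\to(Y,U)$ into any *open pair*, meaning that $U$ is open in $Y$. The following construction works for any open pair and any class $\theta\in H^n(Y,U;\mathcal G)$.

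Fix a $k$-separation $\sigma$. Call a singular simplex of $X\times\Delta$ *small* if it meets at most one $C_i$. These are the simplices subordinate to the open cover by the complements of the sets $\bigcup_{j\ne i}C_j$, so they compute cohomology. All cochains below are defined on small simplices, vanish on $A\times\Delta$, and have coefficients in tensor powers of $\Phi^*\mathcal G$.

For $I\subset[k]=\{1,\dots,k\}$, let $\mathcal K_I$ be the complex of cochains that vanish on $X\times\partial_i\Delta$ for each $i\in I$.

**Lemma 2.1.** If $\emptyset\ne I\ne[k]$, then $\mathcal K_I$ is acyclic. There is a natural isomorphism
$$\textstyle\int:H^{*}(\mathcal K_{[k]})\to H^{*-k+1}(X,A),$$
where the coefficients on the right are pulled back by $\Phi(\cdot,v_1)$.

*Proof.* The case $k=1$ is trivial. For $k\ge2$ and $j\notin I$, restriction gives an exact sequence
$$0\to\mathcal K_{I\cup\{j\}}(\Delta)\to\mathcal K_I(\Delta)\to\mathcal K_I(\partial_j\Delta)\to0 .$$
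For $I=\emptyset$ the restriction is a quasi-isomorphism, so $\mathcal K_{\{j\}}$ is acyclic. Induction on $|I|$ proves the first assertion. For $I=[k-1]$ and $j=k$, the connecting map is therefore an isomorphism. Iterating down to $v_1$ defines $\int$. ∎

Say that a cochain is *supported on $C_i$* if it vanishes on all simplices missing $C_i$. Such a cochain lies in $\mathcal K_{\{i\}}$. By smallness, **the cup product of cochains supported on different $C_i$ is zero.**

Represent $\theta$ by a cocycle $\vartheta$ that vanishes on $U$. Let $u_i$ equal $\Phi^*\vartheta$ on simplices meeting $C_i$, and zero on the others. Then $u_i$ is a cocycle: on the faces of a small simplex meeting $C_i$ it agrees with $\Phi^*\vartheta$, and on the faces of any other simplex it vanishes.

Call an ordering $\rho=(\rho_1,\dots,\rho_k)$ of $[k]$ *admissible* if $\rho_k=k$. Define recursively
$$z_1=u_{\rho_1},\qquad \delta b_j=z_j\ \text{ with }\ b_j\in\mathcal K_{\{\rho_1,\dots,\rho_j\}},\qquad z_{j+1}=b_j\smile u_{\rho_{j+1}}. \tag{2.1}$$
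Inductively, $z_j$ is a cocycle in $\mathcal K_{\{\rho_1,\dots,\rho_j\}}$ supported on $C_{\rho_j}$. Indeed, $b_j$ exists for $j<k$ by Lemma 2.1, and $\delta z_{j+1}=z_j\smile u_{\rho_{j+1}}=0$. The degree of $z_k$ is $k(n-1)+1$. Put
$$\Lambda^\rho(\sigma)=\textstyle\int[z_k]\in H^{d_k}(X,A;\mathcal G^{\otimes k}),\qquad \Lambda_k(\sigma)=(\Lambda^\rho(\sigma))_{\rho\text{ admissible}} .$$

**Lemma 2.2.** The class $\Lambda_k(\sigma)$ is independent of $\vartheta$ and of the $b_j$. It is natural in $(X,A)$ and under maps of open pairs that preserve $\theta$.

*Proof.* Consider a second set of choices, denoted by primes. We have $u_i'=u_i+\delta c_i$ with $c_i$ supported on $C_i$. We show that $z_j'-z_j=\delta e_j$ for some $e_j\in\mathcal K_{\{\rho_1,\dots,\rho_j\}}$ supported on $C_{\rho_j}$.

Take $e_1=c_{\rho_1}$. Given $e_j$ with $j<k$, Lemma 2.1 gives $b_j'-b_j-e_j=\delta y$ with $y\in\mathcal K_{\{\rho_1,\dots,\rho_j\}}$. Write $i=\rho_{j+1}$. Since $e_ju_i=0$ and $z'_jc_i=0$,
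$$z'_{j+1}-z_{j+1}=b_j'\,\delta c_i+(e_j+\delta y)u_i=\delta(\pm b_j'c_i+yu_i).$$
This defines $e_{j+1}$.

Separations pull back along maps of $(X,A)$. They push forward along maps of open pairs, by intersecting each $C_i$ with the new, smaller preimage. In both cases the choices in (2.1) pull back, which proves naturality. ∎

**Proof of Theorem A(a).** A coincidence-free pair homotopic to $h$ gives a separation with $\Phi$ independent of $t$ and every $C_i$ empty. Its class is zero. ∎

**Proof of Theorem A(c).** A $(k+1)$-separation restricts on its last facet to a $k$-separation $\sigma$. Run (2.1) on the larger simplex, for an admissible ordering of $[k]$. There $\mathcal K_{[k]}$ is acyclic, so $z_k$ is a coboundary. Restricting to the facet gives $\Lambda_k(\sigma)=0$.

For $k=1$ the class is $h^*\theta$. If it vanishes, then $h^*\tau=0$ for the Thom class $\tau$ of the diagonal. By [Sa, Theorem 6.1], $\Lambda_{fg}(z)=f_*(h^*\tau\frown z)=0$.

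Finally, $\omega^\#$ is the embedded bordism class of the generic coincidence manifold, equipped with its constant paths from $f(x)$ to $g(x)$ and the identification of its normal bundle with $f^*TM$. Given a $2$-separation, make $\Phi$ smooth and transverse to the diagonal, also at the two ends. By compactness, a small enough perturbation retains the partition. Then $C_1\subset X\times\Delta$ is a compact submanifold whose boundary is the whole coincidence manifold at $v_1$. Transport its paths and normal data back to $v_1$ along $\Phi$. This makes $C_1$ a null-bordism, so $\omega^\#=0$. ∎

These two proofs also work for $n=1,2$, with $\theta$ the Thom class in orientation coefficients.

## 3. The converse

For an open pair $(Y,U)$, glue $k$ copies of $Y$ along $U$ to obtain a space $Y_{[k]}$, which need not be Hausdorff. For $S\subset[k]$ let $Y_S$ be the union of the copies indexed by $S$, with $Y_\emptyset=U$. These subspaces are open. A map into $Y_{[k]}$ is the same as a map $\Phi$ into $Y$ together with a partition of $\Phi^{-1}(Y\setminus U)$ into $k$ closed sets.

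Let $T_k=T_k(Y,U)$ be the space of maps $\Delta\to Y_{[k]}$ that carry the face spanned by $S$ into $Y_S$, for every nonempty $S$. This is the standard model of $\operatorname{holim}_{S\ne\emptyset}Y_S$. It contains $U$ as the constant maps. Evaluation at $v_1$ gives $\epsilon:T_k\to Y$.

By the exponential law, a $k$-separation of $h$ is exactly a map
$$\sigma:(X,A)\to(T_k,U)\quad\text{with}\quad \epsilon\sigma\simeq h\ \text{ rel }A .$$

**Lemma 3.1.** Let $(Y,U)$ be an $(n-1)$-connected open pair of path-connected spaces, with $n\ge3$.

1. The pair $(T_k,U)$ is $(d_k-1)$-connected.
2. If $U$ is simply connected, then $\pi_{d_k}(T_k,U)$ is naturally isomorphic to the sum of $(k-1)!$ copies of $\pi_n(Y,U)^{\otimes k}$.

*Proof.* Each square in the cube $S\mapsto Y_S$ comes from a cover by two open sets, so it is a homotopy pushout. Hence the cube is weakly equivalent to the one built from a CW approximation of $(Y,U)$.

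The higher Blakers–Massey theorem [G, Theorem 2.3] says that such a $k$-cube, with $(n-1)$-connected initial maps, is $(1+k(n-2))$-cartesian. This is (1).

The group $\pi_{d_k}(T_k,U)$ is the homotopy group in degree $d_k+k-1=k(n-1)+1$ of the $(k+1)$-ad formed by $Y_{[k]}$ and the subspaces $Y_{[k]\setminus\{i\}}$. The Barratt–Whitehead theorem [BW] identifies this group, through generalized Whitehead products, with $(k-1)!$ copies of $\bigotimes_i\pi_n(Y_{\{i\}},U)$. This is (2). ∎

Return to the pair $(Y,U)$ associated with $M$. Write $d=d_k$ and $G=\pi_n(Y,U)$. The identity of $T_k$ is a separation of $\epsilon$, so it has a class $\Lambda_k(\mathrm{id})$. Evaluating this class on discs gives a homomorphism
$$\lambda:\pi_d(T_k,U)\to(G^{\otimes k})^{(k-1)!}.$$

**Proposition 3.2.** The map $\lambda$ is an isomorphism.

*Proof.* **Step 1: reduction to a wedge of spheres.** Maps from $D^d\times\Delta$ and their homotopies lift to coverings. We may therefore replace $(Y,U)$ by its universal cover $(\tilde Y,\tilde U)$.

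Let $\tilde c\subset\tilde M$ be the preimage of $c$. Let $V$ be a wedge of $n$-spheres indexed by $\tilde c$. Mark one point other than the wedge point on each sphere, and let $V^\circ$ be the complement of the marked points. The fibre inclusion and the collapse onto small discs around $\tilde c$ give maps of open pairs
$$(\tilde Y,\tilde U)\longleftarrow(\tilde M,\tilde M\setminus\tilde c)\longrightarrow(V,V^\circ).$$
Both induce isomorphisms on relative $\pi_n$. By Lemmas 2.2 and 3.1(2), it suffices to treat $(V,V^\circ)$.

By the same lemmas, $\lambda$ is the direct limit of the corresponding maps for finite subwedges. So assume that $V$ is finite. The source and target of $\lambda$ are now free abelian of the same finite rank, and it suffices to prove surjectivity.

**Step 2: test elements.** Put $q=d+k-1$, and identify $D^d\times\Delta$ modulo its boundary with $S^q$. A based map from $S^q$ to the wedge of $k$ copies of $V$ defines a separation of the constant map on $(D^d,\partial D^d)$. Here $\Phi$ is its composite with the fold map, and $C_i$ is the preimage of the marked points in the $i$-th copy.

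Choose $k$ spheres of $V$, with repetitions allowed, and let $g_1,\dots,g_k\in G$ be their classes. Let $\iota_i$ be the inclusion of the $i$-th chosen sphere into the $i$-th copy of $V$. For an admissible ordering $\mu$, form the Whitehead product
$$w_\mu=[\iota_{\mu_1},[\iota_{\mu_2},\dots,[\iota_{\mu_{k-1}},\iota_k]\dots]].$$
Surjectivity follows from the formula
$$\Lambda^\rho(w_\mu)=\begin{cases}\pm\, g_{\mu_1}\otimes\dots\otimes g_{\mu_k}&\text{if }\rho=\mu,\\0&\text{otherwise.}\end{cases}\tag{3.1}$$

**Step 3: proof of (3.1).** The $C_i$ are disjoint framed submanifolds of $S^q$, and $u_i$ represents $g_i$ times the Thom class of $C_i$. For $j<k$ we have $\deg z_j<q$, so each $b_j$ can be chosen to vanish on the whole boundary of $D^d\times\Delta$.

Under Poincaré–Alexander duality in $S^q$, recursion (2.1) becomes the following. Start with $Z_1=C_{\rho_1}$. Choose a transverse chain $B_j$ with boundary $Z_j$, and put $Z_{j+1}=B_j\cap C_{\rho_{j+1}}$. Up to sign, $\Lambda^\rho$ is $g_{\rho_1}\otimes\dots\otimes g_{\rho_k}$ times the algebraic number of points in $Z_k$.

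We compute this number by induction on $k$. For $k=1$ it is $\pm1$. For $k>1$ write $w_\mu=[\iota_a,w']$, where $a=\mu_1\ne k$. Represent $w'$ on a disc $D^{q'}$, with $q'=q-n+1$, and let $C'_i$ ($i\ne a$) be its submanifolds. By the definition of the Whitehead product,
$$S^q=\partial(D^n\times D^{q'}),\qquad C_a=\{0\}\times S^{q'-1},\qquad C_i=S^{n-1}\times C_i'\quad(i\ne a).$$
Let $B'_1,\dots,B'_{k-2}$ be chains in the interior of $D^{q'}$ for the recursion associated with $w'$ and the ordering $\rho$ with $a$ deleted.

Suppose $\rho_1=a$. Fix $x\in S^{n-1}$ and take
$$B_1=([0,x]\times S^{q'-1})\cup(\{x\}\times D^{q'}).$$
Then $Z_2=\pm\{x\}\times C'_{\rho_2}$, and we may take $B_{j+1}=\pm\{x\}\times B_j'$. The final count agrees up to sign with that for $w'$.

Suppose instead that $a=\rho_{j+1}$ with $1\le j\le k-2$. We may take $B_i=\pm S^{n-1}\times B_i'$ for $i\le j$. Then $B_j$ misses $C_a$, so the count is zero. This proves (3.1). ∎

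**Proof of Theorem A(b).** Let $\sigma$ be a $k$-separation with $\Lambda_k(\sigma)=0$. The pair $(T_k,U)$ is $(d-1)$-connected, $d\ge3$, and $\dim(X\setminus A)\le d$. So the only obstruction to deforming $\sigma$ into $U$ rel $A$ is the pullback of the fundamental class in $H^d(T_k,U;\pi_d(T_k,U))$.

By Proposition 3.2, $\Lambda_k(\mathrm{id})$ is this fundamental class up to an isomorphism of local systems. The obstruction is therefore $\sigma^*\Lambda_k(\mathrm{id})=\Lambda_k(\sigma)=0$. Applying $\epsilon$ to the resulting deformation shows that $h$ is homotopic rel $A$ to a map into $U$. ∎

## 4. Sharpness

**Lemma 4.1.** Let $(Y,U)$ be an open pair, and let $W=S_1\vee\dots\vee S_k$ be a wedge of spheres of dimension at least two. Suppose that $j:W\to U$ is null-homotopic in $Y$ on each sphere. If $w\in\pi_*(W)$ is killed by collapsing any one of the spheres, then $j_*w$ vanishes in $\pi_*(T_k)$.

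*Proof.* Let $W_S$ be $W$ with cones attached to the spheres $S_i$ for $i\in S$. Use the null-homotopies to send the $i$-th cone to the $i$-th copy of $Y$. This gives a map of cubes $W_S\to Y_S$.

The cube $W_S$ is equivalent to the cube $\bigvee_{i\notin S}S_i$ of collapse maps, which have compatible sections. Taking fibres in one direction at a time shows that the homotopy groups of its total fibre are the intersection of the kernels of the $k$ collapses. So $w$ comes from the total fibre. It therefore vanishes in $\operatorname{holim}_{S\ne\emptyset}W_S$, and hence in $T_k$. ∎

Now let $M$ be closed. Choose a coordinate disc $D$ centred at $c$, put $M_0=M\setminus\operatorname{int}D$, and let $\phi\in\pi_{n-1}(M_0)$ be the class of $\partial D$.

**Lemma 4.2.** Let $j:W\to M_0$ and $w$ be as in Lemma 4.1 for the pair $(M,M\setminus c)$. Let $K$ be $M_0$ with one cell attached along $\alpha=j_*w$. Then the inclusion of $M_0$ extends to a map $f:K\to M$ such that $(f,c)$ is $k$-separable, even with $A=M_0$.

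If $(f,c)$ is loose with $A=\emptyset$, there is a map $r:M_0\to M_0$ that is homotopic in $M$ to the inclusion and satisfies $r_*\alpha=0$.

*Proof.* By Lemma 4.1, the inclusion $M_0\to T_k(M,M\setminus c)$ extends to a map $\sigma$ on $K$. Put $f=\epsilon\sigma$, and push $\sigma$ forward along $x\mapsto(x,c)$. If $(f,c)$ is loose, then $f$ deforms into $M\setminus c\simeq M_0$. Restricting the deformed map to $M_0$ gives $r$. ∎

**Proof of Theorem A(d).** Let $M$ be the $n$-torus and $\pi=\pi_1M$. The universal cover of $M_0$ is homotopy equivalent to $\bigvee_\pi S^{n-1}$, and $\pi_{n-1}(M_0)$ is the free module $\mathbb Z[\pi]\phi$.

Choose $t\neq1$ in $\pi$. Let $W$ be a wedge of $k$ copies of $S^{n-1}$, and let $j:W\to M_0$ represent $t^i\phi$ on the $i$-th sphere.

We claim that $rj$ is injective on $2$-local homotopy groups whenever $r:M_0\to M_0$ is homotopic in $M$ to the inclusion. We may assume $r$ is based. It induces the identity on the abelian group $\pi$, so it acts on $\pi_{n-1}(M_0)$ as multiplication by some $u\in\mathbb Z[\pi]$.

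Since $M$ is aspherical, $r$ extends to a self-map of $M$ homotopic to the identity. The Hurewicz map
$$\pi_{n-1}(M_0)\cong\pi_n(M,M_0)\to H_n(M,M_0)\cong H_n(M)$$
is the augmentation of $\mathbb Z[\pi]$. Hence $u$ has augmentation $1$.

As $\mathbb F_2[\pi]$ is a domain, $ut,\dots,ut^k$ are linearly independent modulo $2$. So some $k\times k$ minor of their coefficient matrix is odd. Lift $rj$ to the universal cover and project onto the corresponding $k$ spheres. The composite $W\to W$ is a $2$-local equivalence. This proves the claim.

Let $w\in\pi_{d_k-1}(W)$ be a basic Whitehead product that involves each sphere exactly once. Let $\eta:S^{d_k}\to S^{d_k-1}$ be the Hopf map or its suspension. By Hilton's theorem [Hi], composition with $w$ is injective on homotopy groups. Thus $w$ and $w\eta$ are both nonzero $2$-locally. Both satisfy the hypothesis of Lemma 4.1.

Lemma 4.2 and the claim now give non-loose $k$-separable pairs on complexes of dimensions $d_k$ and $d_k+1$. For the first, the $k$-th invariant does not vanish, by part (b). For the second, $\Lambda_k(\sigma)$ comes from $H^{d_k}(K,M_0;\mathcal G^{\otimes k})^{(k-1)!}=0$, so the invariant vanishes. ∎

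**Remark 4.3.** Every finite complex $K$ is a homotopy retract of a closed smooth manifold $X$, namely the double of a smooth regular neighbourhood of $K$ in a Euclidean space. Pulling back along $X\to K$ preserves and reflects separability, looseness and the vanishing of each invariant. So these examples also exist on closed manifolds, of larger dimension.

## 5. Proof of Theorem B

Put $n=2p+1$ and $m=2p^2-1$, and write $E$ for suspension. We use three known facts.

**(F1)** (Serre; see [T1, Chapter XIII].) The group $\pi_{2p}(S^p)$ is finite, and its $p$-primary part has order at most $p$.

**(F2)** (Toda [T2].) In the stem $2p(p-1)-2$, the $p$-primary part of $\pi_{m-2}(S^{2p-1})$ is $\mathbb Z/p^2$, and that of $\pi_m(S^{2p+1})$ is $\mathbb Z/p$. For $p=3$ this can be read from the tables in [T1]: $\pi_{15}(S^5)=\mathbb Z/72\oplus\mathbb Z/2$ and $\pi_{17}(S^7)=\mathbb Z/24\oplus\mathbb Z/2$.

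**(F3)** (Cohen–Moore–Neisendorfer [CMN]; Neisendorfer [N] for $p=3$.) Let $F$ be the homotopy fibre of the pinch map $S^{n-1}\cup_pe^n\to S^n$, where $n$ is odd. After localization at $p$, the inclusion of the bottom cell $S^{n-2}\to\Omega F$ has a left homotopy inverse.

By (F2), choose $\beta\in\pi_{m-2}(S^{n-2})$ of order $p^2$, and put $\gamma=E^2\beta\in\pi_m(S^n)$. Then $p\gamma=0$.

**The manifold and the map.** Pull back the unit tangent bundle of $S^{p+1}$ along a smooth self-map of degree $p$. Let $\mathrm{pr}:M\to S^{p+1}$ be the resulting $S^p$-bundle. Its Euler number is $2p$, so it has the standard cell structure
$$M=(S^p\cup_{2p}e^{p+1})\cup e^n .$$
Thus $M$ is $(p-1)$-connected, and $M\setminus c\simeq\Sigma Q$ with $Q=S^{p-1}\cup_{2p}e^p$. On $\Sigma Q$, the projection is the suspension of the pinch map $\kappa:Q\to S^p$.

Let $\iota$ be the identity class of $S^{p+1}$. A map of degree $p$ multiplies $[\iota,\iota]$ by $p^2$. By naturality, the connecting homomorphism of $\mathrm{pr}$ sends $[\iota,\iota]$ into $p^2\pi_{2p}(S^p)$. By (F1), its image has order $a$ prime to $p$. Hence there is a map $s:S^n\to M$ with
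$$\mathrm{pr}\circ s\simeq a[\iota,\iota].$$

The degree of $s$ is divisible by $p$. Otherwise Poincaré duality would make $s^*$ injective on mod $p$ cohomology, although $H^p(M;\mathbb F_p)\ne0$. Define
$$f=s\circ\gamma:S^m\to M .$$

**The invariant $\omega^\#(f,c)$ vanishes.** Let $M_{[2]}$ consist of two copies of $M$ glued along $M\setminus c$, with inclusions $i_1,i_2$. The fold map is a retraction onto the first copy. By the Hurewicz theorem and excision, its kernel on $\pi_n$ is
$$\pi_n(M_{[2]},i_1M)\cong H_n(M,M\setminus c)=\mathbb Z .$$
For a suitable generator $\xi$ of this kernel, $i_2s-i_1s=(\deg s)\,\xi$.

Precomposition with the suspension $\gamma$ is additive. Therefore
$$i_2f-i_1f=\xi\circ\big((\deg s)\gamma\big)=0 .$$
A homotopy from $i_1f$ to $i_2f$ gives a $2$-separation of $(f,c)$. By Theorem A(c), $\omega^\#(f,c)=0$.

**The map $f$ cannot be deformed off a point.** Suppose that $f$ deforms to $f':S^m\to\Sigma Q$. Then
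$$\Sigma\kappa\circ f'=(a[\iota,\iota])\circ\gamma .$$
Apply the James–Hopf invariant $\mathsf H:\pi_m(\Sigma Z)\to\pi_m(\Sigma Z\wedge Z)$; see [BS]. It is natural in $Z$ and commutes with precomposition by suspensions. Also $\mathsf H[\iota,\iota]=\pm2$, because $p+1$ is even. Hence
$$\Sigma(\kappa\wedge\kappa)\circ\mathsf H(f')=\pm2a\,\gamma .$$
The map $\Sigma(\kappa\wedge\kappa)$ factors through the pinch map
$$\Sigma Q\wedge S^p=S^{n-1}\cup_{2p}e^n\to S^n .$$

Localize at $p$. Since $2a$ is a unit, $\gamma$ lifts to $S^{n-1}\cup_pe^n$. Thus $\partial\gamma=0$ in $\pi_{m-1}(F)$, where $\partial$ is the connecting homomorphism of the fibration in (F3).

On the other hand, let $e$ be the bottom cell of $F$, which generates $\pi_{n-1}(F)\cong\mathbb Z_{(p)}$. Then $\partial(\mathrm{id}_{S^n})=\pm pe$. It follows that
$$\partial\gamma=\pm(pe)\circ E\beta=\pm\, e\circ E(p\beta).$$
Up to sign, the adjoint of this class is the image of $p\beta\ne0$ under $S^{n-2}\to\Omega F$. It is nonzero by (F3), a contradiction. Since $c$ was arbitrary, every map homotopic to $f$ is surjective. ∎

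## 6. Proof of Theorem C

Keep the notation $M_0$, $D$, $\phi$ of §4, and write $L(Z)=\pi_*(\Omega Z)\otimes\mathbb Q$.

Halperin and Lemaire [HL] proved that, under our hypothesis, the top cell of $M$ is rationally inert. In particular, the kernel $J$ of $L(M_0)\to L(M)$ is a free graded Lie algebra, and $J/[J,J]$ is the free module on $\phi$ over the enveloping algebra of $L(M)$.

Since $L(M)\neq0$, the algebra $J$ has a free generating set containing $\phi$ and a second element $\psi$. After multiplying by an integer, we may assume that $\psi\in\pi_*(M_0)$ and that $\psi$ vanishes in $\pi_*(M)$.

We also need the following rigidity statement.

$(*)$ *A map $r:M_0\to M_0$ that is homotopic in $M$ to the inclusion is homotopic to the identity.*

The obstructions to compressing the homotopy into $M_0$ lie in $H^j(M_0;\pi_{j+1}(M,M_0))$, with $j\ge n-1$. They vanish because, for such $j$ and any abelian group $B$, duality and simple connectivity give $H^j(M_0;B)\cong H_{n-j}(M,D;B)=0$.

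**Part (a).** Let $\alpha=[\phi,[\phi,\dots,[\phi,\psi]\dots]]$, with $k-1$ copies of $\phi$. In the enveloping tensor algebra of $J$, the word $\phi^{k-1}\psi$ occurs in $\alpha$ with coefficient $\pm1$. So $\alpha\ne0$. Lemma 4.2 gives a $k$-separable pair, which is not loose by $(*)$. Remark 4.3 transfers it to a closed manifold.

**Part (b).** Since $n$ is odd, $\phi$ has odd degree $n-2$ in $J$. Hence $[\phi,\phi]$ has infinite order.

By [CKMVW, Lemma 2.1], it is undecidable whether a finite system
$$\sum_{1\le i<j\le N}a^{(l)}_{ij}x_ix_j=b_l\qquad(l=1,\dots,N') \tag{6.1}$$
with integer coefficients has an integer solution.

Given such a system, take a wedge $S_0\vee\dots\vee S_N$ of $(n-1)$-spheres, with inclusions $\iota_i$. Form $P$ by attaching, for each $l$, a $(2n-2)$-cell along
$$\sum_{1\le i<j\le N}a^{(l)}_{ij}[\iota_i,\iota_j]-b_l[\iota_0,\iota_0].$$
Identify $S_0$ with $\partial D$, and put $K=M_0\cup_{S_0}P$.

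Define $f:K\to M$ to be the inclusion on $M_0$, extended by any map $P\to D$. All such extensions are homotopic rel $M_0$. Simplicial models of $K$ and $f$ can be constructed effectively from (6.1), as in [CKMVW].

The pair $(f,c)$ is $2$-separable. Indeed, map $M_0$ to $T_2(M,M\setminus c)$ by the inclusion, and map $S_1,\dots,S_N$ to the base point. By Lemma 4.1, $[\iota_0,\iota_0]$ vanishes in $T_2(D,D\setminus c)$. So the map extends over $P$ with values in that subspace.

Suppose (6.1) has a solution. Mapping $S_i$ to $S_0$ with degree $x_i$ then extends to a retraction $P\to S_0$. Hence $f$ deforms into $M_0$, and $(f,c)$ is loose.

Conversely, suppose $f$ deforms to $r:K\to M_0$. By $(*)$, the restriction of $r$ to $M_0$ is homotopic to the identity. Each $r|S_i$ is null-homotopic in $M$, so it represents $x_i\phi$ for some integer $x_i$. Since $r$ extends over the attached cells,
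$$\Big(\sum_{i<j}a^{(l)}_{ij}x_ix_j-b_l\Big)[\phi,\phi]=0\qquad\text{for every }l.$$
As $[\phi,\phi]$ has infinite order, the $x_i$ solve (6.1). An algorithm for looseness would therefore decide (6.1), which is impossible. ∎
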